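# Fundamental Limits of Distributed Control with Relative Measurements: Volume Growth, Integral Action and Coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how closely a network of noisy $p$-th order integrators can be held together by local feedback from relative measurements. On every graph of bounded degree, the least variance attainable by bounded-gain controllers equals, up to constant factors, an explicit sum over the sizes of balls in the graph. The controllers may be nonlinear, time-varying, heterogeneous and of any order. On $d$-dimensional lattices, the variance can be kept bounded if and only if $d\ge 2p$. For single and double integrators this is one dimension less than the known limits for static and PI feedback allow. We prove that the known limits persist for every fixed, spatially invariant linear controller of finite order. A bank of leaky integrators overcomes them without communication. On the $N\times N$ torus, identical linear controllers need exactly $(1+o(1))\log^*N$ states per agent to keep the variance of single integrators bounded. Without spatial invariance, static feedback suffices there.

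## I. Introduction

### A. General motivation

Agents in a large formation can often sense their neighbors but have no common reference. Andreasson, Dimarogonas, Sandberg and Johansson [1] analyzed nonlinear and proportional-integral (PI) protocols for such agents, and showed that integral action restores consensus under constant disturbances.

Random disturbances are harder to reject. Bamieh, Jovanović, Mitra and Patterson [2] studied single integrators ($p=1$) and double integrators ($p=2$) on the torus $\mathbb Z_N^d$. Under static, linear, spatially invariant relative feedback, the variance per agent is at least of order $N^{2p-d}$ for $d<2p$, and of order $\log N$ for $d=2p$. In particular, such feedback cannot keep a planar consensus network coherent.

We ask whether these limits are caused by locality itself or by the class of controllers. If it is the latter, we want the true limits.

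### B. Related work

Tegling, Mitra, Sandberg and Bamieh [3] extended the limits of [2] to controllers with one internal state per agent, assuming symmetric interactions for $p=2$. Jensen and Bamieh [4, Sec. II-A] state as an open problem whether a larger state dimension can overcome them. Absolute measurements can do so [5], but are excluded here. For other graphs, the variance has been computed for given static protocols [6], [7]. Asymmetric gains are known to help platoons with a leader [8], and advection is known to accelerate averaging [9].

Several of our tools have earlier sources. The lower bound combines a propagation estimate of Lieb–Robinson type [10] with a Cramér–Rao argument. A related error-counting heuristic for flocks appears in [11]. The optimal controller is designed through its closed-loop response, as in [4], [12], and is stabilized by a filtered form of serial consensus [13]. We also use the spectral embedding argument of [14], and Wei's resolvent approach to dissipation in rough shear flows [15].

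### C. Main contributions

Our main result (Theorems 1 and 2) identifies the optimal variance on every graph of bounded degree. Up to constant factors it is

$$
W_p(\mathcal G)=\frac1n\sum_{i\in\mathcal V}\sum_{r\ge0}(r+1)^{2p-2}\left(\frac1{|B(i,r)|}-\frac1n\right),\tag{1}
$$

where $B(i,r)$ is the ball of radius $r$ around agent $i$.

We then show that simple controllers come close to this optimum. For $p\in\{1,2\}$, a bank of leaky integrators attains it on every torus, except for one logarithmic factor when $d=2p-1$. For $p=1$ it gives bounded variance on all networks whose balls grow at least like $r^\alpha$ for some $\alpha>1$.

Finally, we answer the question in [4]. No fixed finite-order, spatially invariant linear controller overcomes the limits of [2] (Theorem 8). In dimension $2p$, $p\in\{1,2\}$, the order needed for bounded variance is $(1+o(1))\log^*N$ (Theorem 9). Spatial invariance is essential for this conclusion (Theorem 10).

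### D. Outline

Section II gives two applications and Section III defines the model. Section IV finds the optimal variance. Section V treats leaky integral action, and Section VI treats controllers with bounded memory. Section VII returns to the applications, and Section VIII concludes.

## II. Motivating applications

### A. Vehicle platoons

Consider $N$ vehicles on a ring road. Each is subject to random forces and measures the gaps and relative velocities to its neighbors. With the controllers of [2], [3], the position variance grows at least like $N^3$. We want to know how much of this growth a better controller can remove.

### B. Planar robot formations

Consider velocity-controlled robots on a planar grid, with random velocity errors and only relative position sensors. Each coordinate is then a noisy consensus problem. We want to know whether the formation error can be bounded independently of the number of robots.

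## III. Problem formulation

### A. Notation

The graph $\mathcal G$ is connected and undirected. It has vertex set $\mathcal V$, $n\ge2$ vertices, degrees at most $\Delta$, and Laplacian $\mathcal L$ with eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_n\le2\Delta$. We put $B(i,r)=\{j:\operatorname{dist}(i,j)\le r\}$.

The Euclidean norm is $|\cdot|$, the $\mathcal H_2$ norm is $\|\cdot\|_2$, and the imaginary unit is $\mathrm i$. The positive constants $c,C$ may change between occurrences and never depend on the network size. We write $a\asymp b$ if $cb\le a\le Cb$. Let $T_0=1$, $T_{j+1}=2^{T_j}$, and $\log^*x=\min\{j:T_j\ge x\}$.

### B. System model

The agents obey

$$
x_i^{(p)}=u_i+w_i,\qquad i\in\mathcal V,\tag{2}
$$

where the $w_i$ are independent Gaussian white noises of unit intensity. Write $X_i=(x_i,\dot x_i,\dots,x_i^{(p-1)})$.

**Assumption 1.** The controller has the form

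$$
\dot\xi_i=f_i(t,y_i),\qquad u_i=h_i(t,y_i),\qquad y_i=(\xi_j,\;X_j-X_i)_{j\in B(i,\rho)},
$$

with $\xi_i\in\mathbb R^{m_i}$. We call $\rho\ge1$ the *range* and $\max_i m_i$ the *order*.

**Assumption 2.** The functions $f_i,h_i$ are continuous, and are $\beta$-Lipschitz in $y_i$ with respect to the maximum norm. We call $\beta$ the *gain*, and put $\Lambda=2\beta+1$.

**Remark 1.** For a linear controller, Assumption 2 bounds the absolute row sums of its matrices. Some gain bound is necessary, since otherwise speeding up the closed loop makes the variance arbitrarily small.

### C. Objective

Let $\bar x=\frac1n\sum_ix_i$. Starting from zero initial conditions, we wish to minimize

$$
V=\limsup_{t\to\infty}\frac1n\sum_i\mathbb E\,(x_i(t)-\bar x(t))^2 .
$$

A family of networks is *coherent* if $V$ is bounded over the family. The *control effort* is $\limsup_{t\to\infty}\frac1n\sum_i\mathbb E\,u_i(t)^2$.

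## IV. Distributed control with general nonlinear feedback

### A. A lower bound for all controllers

**Theorem 1.** *Every controller satisfying Assumptions 1 and 2 has $V\ge cW_p(\mathcal G)$, where $c$ depends only on $p,\rho,\beta$.*

*Proof.* We show that an agent cannot counteract a recent push applied to a whole ball around it. We then turn this into a variance bound.

Let $\tau=1/(8\Lambda\rho)$ and $T\ge\tau n$. For integers $0\le r<n$ put

$$
I_r=[T-\tau(r+1),\,T-\tau r),\qquad \kappa_r=\tau^p(r+1)^{p-1}/p!\,.
$$

Since the noise is additive, solutions can be compared path by path.

*Step 1: propagation.* Take two solutions whose disturbances differ by $\epsilon>0$ during $I_r$ at the agents of a set $U$, and agree otherwise. Let $\delta_k(t)$ be the maximum norm of the difference of their states $(X_k,\xi_k)$, and put

$$
E(t)=\max_k e^{\operatorname{dist}(k,U)/\rho}\delta_k(t).
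$$

The vector field of agent $k$ is $\Lambda$-Lipschitz in the states of $B(k,\rho)$. Hence

$$
E(t)\le\epsilon\tau+e\Lambda\int_{T-\tau(r+1)}^tE(t')\,dt'.
$$

Grönwall's inequality gives $E(t)\le\epsilon\tau e^{(r+1)/(2\rho)}$ for $t\le T$. If $\operatorname{dist}(k,U)\ge r+1$, the two inputs $u_k$ therefore differ by at most

$$
e\Lambda\epsilon\tau\,e^{-(r+1)/(2\rho)}\le\frac{2\Lambda\rho\tau\epsilon}{r+1}=\frac{\epsilon}{4(r+1)}.
$$

Integrating $p$ times over a time $\tau(r+1)$, we find that the two values of $x_k(T)$ differ by at most $\epsilon\kappa_r/4$.

*Step 2: pushing a ball.* If $\epsilon$ is added during $I_r$ at all agents, no relative measurement changes, and hence no input changes. Every $x_k(T)$ then increases by

$$
\epsilon\tau^p\big((r+1)^p-r^p\big)/p!\;\ge\;\epsilon\kappa_r.
$$

Now fix $i,j$ and $r<\operatorname{dist}(i,j)/2$, and add $\epsilon$ during $I_r$ on $B(i,r)$ only. Step 1 with $U=\mathcal V\setminus B(i,r)$ shows that $x_i(T)$ increases by at least $3\epsilon\kappa_r/4$. Step 1 with $U=B(i,r)$ shows that $x_j(T)$ changes by at most $\epsilon\kappa_r/4$. So $F=x_i(T)-x_j(T)$ increases by at least $\epsilon\kappa_r/2$ on every path.

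*Step 3: the variance.* Let $Z_r=\sum_{k\in B(i,r)}\int_{I_r}w_k\,dt$. These Gaussian variables are independent, and $\mathbb EZ_r^2=\tau|B(i,r)|$. By the Cameron–Martin formula and Step 2,

$$
\mathbb E\big[F\exp(\epsilon Z_r-\epsilon^2\mathbb EZ_r^2/2)\big]\ge\mathbb EF+\epsilon\kappa_r/2 .
$$

The dynamics are globally Lipschitz, so $F$ is square integrable. Letting $\epsilon\downarrow0$ gives $\mathbb E[FZ_r]\ge\kappa_r/2$. Bessel's inequality now yields

$$
\mathbb EF^2\ge\sum_{r<\operatorname{dist}(i,j)/2}\frac{\kappa_r^2}{4\tau|B(i,r)|}\ge c\sum_{r<\operatorname{dist}(i,j)}\frac{(r+1)^{2p-2}}{|B(i,r)|}.\tag{3}
$$

The second inequality compares the term $r$ on the right with the term $\lfloor r/2\rfloor$ in the middle.

Finally, $\frac1n\sum_i(x_i-\bar x)^2=\frac1{2n^2}\sum_{i,j}(x_i-x_j)^2$. Exactly $n-|B(i,r)|$ agents $j$ have $\operatorname{dist}(i,j)>r$. Summing (3) over $i,j$ proves the theorem. ∎

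### B. A controller attaining the bound

**Theorem 2.** *There is a constant $C$, depending only on $p$ and $\Delta$, such that every graph admits a linear time-invariant controller of range one with the following properties.*

1. *Its gain and its control effort are at most $C$.*
2. *$V\le CW_p(\mathcal G)$.*
3. *For $w=0$, all relative states and controller states tend to zero exponentially from any initial condition. For any constant $w$, $x_i-x_j\to0$ for all $i,j$.*

*Proof.* Roughly speaking, each agent replaces its disturbance of age $r$ by the average disturbance over a ball of radius $r$.

*Step 1: design.* Let $a_{i,r}$ be the uniform probability row vector on $B(i,r)$. Put $b_{i,r}=a_{i,r-1}-a_{i,r}$ for $1\le r\le n$. We have $a_{i,r}a_{i,r'}^T=1/|B(i,\max(r,r'))|$. Hence, for fixed $i$, the vectors $b_{i,r}$ are orthogonal, and

$$
|b_{i,r}|^2=\frac1{|B(i,r-1)|}-\frac1{|B(i,r)|},\qquad w_i=\bar w+\sum_rb_{i,r}w .
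$$

Let $z=1/(1+s)$, and define

$$
v_i=\sum_r\big((1-z^{3r})^p-1\big)b_{i,r}w,\qquad u=v-\sum_{k=1}^p\binom pk(z\mathcal L)^kx^{(p-k)}.\tag{4}
$$

*Step 2: realization.* Multiplication by $z$ is performed by one filter $\dot\xi=-\xi+\text{input}$. The term $(z\mathcal L)^kx^{(p-k)}$ is thus a cascade of $k$ filters of range one.

To obtain $v_i$, agent $i$ keeps the states $\mu_i=zu_i$ and $\zeta_{ij}=zq_{ij}$, where $j$ is a neighbor and $q_{ij}=x_j^{(p-1)}-x_i^{(p-1)}$. By (2), the locally available signal

$$
\eta_{ij}=q_{ij}-\zeta_{ij}-\mu_j+\mu_i
$$

satisfies $\dot\eta_{ij}=-\eta_{ij}+w_j-w_i$, whatever the inputs are. That is, $\eta_{ij}=z(w_j-w_i)$.

Agent $i$ also keeps $z^\ell(w_k-w_i)$ as a state, for every $k\ne i$ and $\operatorname{dist}(i,k)<\ell\le2n$. If $k$ is a neighbor, these states are obtained by filtering $\eta_{ik}$. Otherwise, let $j$ be the next vertex on a shortest path from $i$ to $k$, and use

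$$
z^\ell(w_k-w_i)=z\big[z^{\ell-1}(w_k-w_j)+z^{\ell-1}(w_j-w_i)\big].
$$

The bracket is the sum of a state of $j$ and a state of $i$.

The vector $b_{i,r}$ is supported in $B(i,r)$, has sum zero, and has absolute sum at most $2$. So $\sigma_{i,r}=z^{2r}b_{i,r}w$ is a combination of states of agent $i$ whose coefficients have absolute sum at most $2$. Moreover,

$$
v_i=\sum_{k=1}^p(-1)^k\binom pk\sum_rz^{(3k-2)r}\sigma_{i,r}.
$$

Each inner sum is the output of one chain of filters, with at most one signal $\sigma_{i,r}$ injected per stage. The controller therefore has range one and gain at most $C$.

*Step 3: stability.* The signal $v$ is produced from $\eta$ by an acyclic network of stable filters. In a Laplacian mode $\lambda>0$, the feedback loop in (4) has the Hurwitz characteristic polynomial $(s^2+s+\lambda)^p(s+1)^{p(p-1)/2}$. In the mode $\lambda=0$, its filters receive no input. For $w=0$ we obtain, in turn, exponential decay of $\eta$, of the filters producing $v$, of the loop filters and relative states, and of $\mu$ and $\zeta$.

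*Step 4: performance.* Let $\Pi=I-\frac1n\mathbf 1\mathbf 1^T$ and $S=s(sI+z\mathcal L)^{-1}$. The closed loop is $(sI+z\mathcal L)^px=w+v$. Therefore

$$
\Pi x=S^p\,\Pi\,\tilde w,\qquad \tilde w_i=\sum_r\Big(\frac{1-z^{3r}}s\Big)^pb_{i,r}w.\tag{5}
$$

The filters in $\tilde w$ are stable and $S(0)\Pi=0$. So constant disturbances are rejected, which completes the proof of property 3.

The eigenvalues of $S$ are $1-\lambda/(s^2+s+\lambda)$. Considering $\omega^2\le\lambda/2$ and $\omega^2>\lambda/2$ separately gives $\|S(\mathrm i\omega)\|\le1+2\sqrt\Delta$. On the imaginary axis $|1-z^{3r}|\le\min(2,3r|\omega|)$, so the $r$-th filter in (5) has squared $\mathcal H_2$ norm at most $Cr^{2p-1}$. Orthogonality and summation by parts give

$$
V\le\frac Cn\sum_i\sum_{r\ge1}r^{2p-1}\Big(\frac1{|B(i,r-1)|}-\frac1{|B(i,r)|}\Big)\le CW_p(\mathcal G).
$$

Lastly, $u=(S^p-I)w+S^pv$. The control effort is bounded because $\|\lambda/(s^2+s+\lambda)\|_2^2=\lambda/2$, $|(1-z^{3r})^p-1|\le2^p|z|$, and $\sum_r|b_{i,r}|^2\le1$. ∎

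**Corollary 3.** *Fix $p,\Delta,\rho$ and a sufficiently large $\beta$. The infimum $V^*$ of $V$ under Assumptions 1 and 2 satisfies $V^*\asymp W_p(\mathcal G)$, uniformly over all graphs. On $\mathbb Z_N^d$,*

$$
V^*\asymp\begin{cases}N^{2p-1-d},&d<2p-1,\\ \log N,&d=2p-1,\\ 1,&d\ge2p.\end{cases}
$$

*Proof.* The first claim combines Theorems 1 and 2. On the torus, $|B(i,r)|\asymp(r+1)^d$ up to the diameter, and $|B(i,r)|\le n/2$ for $r\le N/8$. Hence $W_p\asymp\sum_{r=1}^Nr^{2p-2-d}$. ∎

**Remark 2.** A disturbance of age $r$ has displaced an agent by about $r^{p-1}$. Relative feedback cannot remove this displacement. It can only share it among the roughly $|B(i,r)|$ agents reached so far. Formula (1) is the cost of perfect sharing. Nonlinearity and time variation improve on linear control by at most a constant factor.

## V. Distributed control with leaky integral action

The controller of Theorem 2 depends on the whole graph and exchanges many signals. We now give a much simpler one for $p\in\{1,2\}$.

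### A. The controller and its variance

Choose $0<\gamma_j\le1$ and $c_j\ge0$ for $j=1,\dots,q$, with $\sum_jc_j\le1$. Put $y=\mathcal Lx^{(p-1)}$ and

$$
u=-y-\xi^0-\sum_{j=1}^qc_j\xi^j,\qquad\dot\xi^j=-\gamma_j\xi^j+y.\tag{6}
$$

For $p=1$ we let $\dot\xi^0=y$. For $p=2$ we let $\xi^0=\mathcal Lx$, which is measured. No controller states are communicated, the order is at most $q+1$, and the gain is at most $2\Delta+2$. For $p=1$ and $q=0$, this is the relative PI controller of [1] with unit gains. Define

$$
g(\omega)=1+\sum_{j=1}^q\frac{c_j\gamma_j}{\omega^2+\gamma_j^2}.
$$

**Theorem 4.** *On every graph, the disagreement dynamics under (6) are exponentially stable, the control effort is at most $C$, and*

$$
V\le\frac Cn\sum_{k=2}^n\frac1{\lambda_k^p\,g(\sqrt{\lambda_k})}.\tag{7}
$$

*Here $C$ depends only on $\Delta$. For $p=1$, consensus is reached under any constant disturbance.*

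*Proof.* Each Laplacian mode has one resonance, whose damping is proportional to $g$. The transfer function of the mode $\lambda>0$ is

$$
\Phi(s)=\frac{s^{1-p}}{s+\lambda D(s)},\qquad D(s)=1+\frac1s+\sum_j\frac{c_j}{s+\gamma_j}.
$$

The characteristic polynomial is $s(s+\lambda D(s))\prod_j(s+\gamma_j)$. It is nonzero at $s=0$, and $\operatorname{Re}(s+\lambda D(s))\ge\lambda$ elsewhere in the closed right half-plane. This proves stability. For $p=1$ we have $\Phi(0)=0$, which proves the last claim.

Put $\nu=\sqrt\lambda$. On the imaginary axis,

$$
\mathrm i\omega+\lambda D(\mathrm i\omega)=\lambda g(\omega)+\mathrm i\omega\psi(\omega),\qquad\psi(\omega)=1-\frac\lambda{\omega^2}-\sum_j\frac{\lambda c_j}{\omega^2+\gamma_j^2}.
$$

For $0<\omega\le\nu/2$ we have $|\psi|\ge3\lambda/(4\omega^2)$. For $\omega\ge2\nu$ we have $\psi\ge1/2$. Each of these ranges contributes at most $C\nu^{1-2p}$ to $\int_0^\infty|\Phi(\mathrm i\omega)|^2d\omega$.

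On $[\nu/2,2\nu]$ we have $g(\omega)\ge g(\nu)/4$ and $\psi'\ge1/(4\nu)$. Taking $\psi$ as the variable of integration, this range contributes at most

$$
C\nu^{3-2p}\int_{\mathbb R}\frac{d\psi}{\lambda^2g(\nu)^2+\nu^2\psi^2}\le\frac C{\lambda^pg(\nu)}.
$$

Since $\nu g(\nu)\le\nu+\frac12\le C$, the first two contributions obey the same bound. This proves (7).

The transfer function from $w$ to $-u$ is $R=\lambda D/(s+\lambda D)$. For $\omega\ge2\nu$ we have $|R|\le2\lambda(1+2/\omega)/\omega$. For $\omega\le2\nu$ we have $|R|^2\le2+8\lambda|\mathrm i\omega+\lambda D|^{-2}$. Using the estimate above with $p=1$, we get

$$
\|R\|_2^2\le C\nu+C/g(\nu)\le C/g(\nu)\le C.\tag{8}
$$

This bounds the control effort. ∎

**Remark 3.** For $p=1$, the bound (7) survives sensor noise on the edges. Suppose each edge has one measurement, used by both endpoints and corrupted by independent unit white noise. This adds $\|R\|_2^2/\lambda$ to the variance of the mode $\lambda$, which is at most $C/(\lambda g(\nu))$ by (8).

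### B. Networks with superlinear growth

**Corollary 5.** *Let $p=1$, $\gamma_j=2^{-j}$, $c_j=1/(j(j+1))$ and $q\ge\log_2n$. Suppose that $|B(i,r)|\ge\min(n,ar^\alpha)$ for all $i$ and all real $r\ge0$, where $a>0$ and $\alpha>1$. Then $V\le C(a,\alpha,\Delta)$.*

*Proof.* We use the standard bound $\lambda_2\ge n^{-2}$. Keeping the term of $g$ with $\gamma_j$ closest to $\sqrt{\lambda_k}$, we obtain from (7)

$$
V\le\frac Cn\sum_{k\ge2}\lambda_k^{-1/2}\log^2(2+1/\lambda_k).
$$

We count eigenvalues as in [14]. Let $P$ be the spectral projection of $\mathcal L$ onto $(0,\lambda]$, and suppose $\mu=P_{ii}>0$. The unit vector $f=Pe_i/\sqrt\mu$ has $f_i=\sqrt\mu$ and $f^T\mathcal Lf\le\lambda$. Cauchy–Schwarz along a shortest path gives $|f_i-f_j|^2\le\lambda\operatorname{dist}(i,j)$. So $f\ge\sqrt\mu/2$ on $B(i,\mu/(4\lambda))$.

This ball is not all of $\mathcal V$, because $f\perp\mathbf 1$. Hence $a(\mu/(4\lambda))^\alpha\mu/4\le1$. Summing over $i$, at most $Cn\lambda^{\alpha/(\alpha+1)}$ eigenvalues lie in $(0,\lambda]$. The exponent exceeds $1/2$, so summation over dyadic ranges of $\lambda$ bounds $V$. ∎

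The threshold $\alpha=1$ is sharp for all controllers. If $|B(i,r)|\le C(r+1)$ for all $i$ and $r$, then Theorem 1 gives $V\ge c\log n$.

### C. Lattices

**Corollary 6.** *On $\mathbb Z_N^d$ with $p\in\{1,2\}$, the controller (6) achieves the following.*

1. *With $q=\lceil\log_2N\rceil$, it achieves $V\le CV^*$ for $d\ne2p-1$, and $V\le C\log^2N$ for $d=2p-1$.*
2. *For $d=2p$, it achieves $V\le C$ with order at most $\log^*N$.*

*Proof.* The eigenvalues are $\sum_{k=1}^d(2-2\cos\theta_k)\asymp|\theta|^2$, where $\theta$ ranges over

$$
\Theta_N=\tfrac{2\pi}N\mathbb Z^d\cap(-\pi,\pi]^d .
$$

Grouping them dyadically in (7) gives

$$
V\le C+C\sum_{1\le l\le\log_2N}\frac{2^{l(2p-d)}}{g(2^{-l})}.\tag{9}
$$

For the first claim, let $\gamma_l=2^{-l}$, so that $g(2^{-l})\ge2^{l-1}c_l$. Take $c_l$ proportional to $2^{l(2p-1-d)/2}$, with sum one. Then (9) gives

$$
V\le C\Big(\sum_{l=1}^q2^{l(2p-1-d)/2}\Big)^2,
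$$

and the claim follows from Corollary 3.

For the second claim, let $q=\log^*N-1$, $c_j=1/T_j$ and $\gamma_j=T_j^{-3}$. Then $\sum_jc_j<1$. If $3T_{j-1}\le l<3T_j$, then $2^{-l}\le\gamma_j$, and so $g(2^{-l})\ge T_j^2/2$. These values of $l$ contribute at most $6/T_j$ to the sum in (9). Since $\log_2N\le T_q$, the ranges $j=1,\dots,q$ cover all terms with $l\ge3$. ∎

**Remark 4.** For $d=2p$, the first design has $c_l\propto\sqrt{\gamma_l}$. The bank then approximates the half-order integrator $s^{-1/2}$.

## VI. Distributed control with bounded memory

### A. Identical linear controllers

Let $p$ be arbitrary again, and consider $\mathbb Z_N^d$ with $N>2\rho$. A controller is *uniform* if it is linear, time-invariant and invariant under translations of the torus. No reflection symmetry is required. It is *admissible* if the closed loop has no eigenvalue with positive real part.

Let the order be $m$, and put $M=m+p$. After a spatial Fourier transform, the closed-loop matrix becomes

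$$
A(\theta)=\sum_{|k|_1\le\rho}A_ke^{\mathrm ik\cdot\theta},\qquad A_k\in\mathbb R^{M\times M}.
$$

The transfer function from $w$ to $x$ is

$$
\Phi(s,\theta)=e_1^T(sI-A(\theta))^{-1}e_p=\frac{P(s,\theta)}{\chi(s,\theta)},\qquad\chi(s,\theta)=\det(sI-A(\theta)).
$$

Let $J(\theta)=\int_0^\infty|e_1^Te^{tA(\theta)}e_p|^2dt\in[0,\infty]$. Then

$$
V=N^{-d}\sum_{\theta\in\Theta_N\setminus\{0\}}J(\theta).\tag{10}
$$

We use three properties.

- **(P1)** $\Phi(s,0)=s^{-p}$, because relative measurements vanish at $\theta=0$.
- **(P2)** $A(-\theta)=\overline{A(\theta)}$ for real $\theta$.
- **(P3)** For $|\operatorname{Im}\theta|\le1/\rho$, the absolute row sums of $A(\theta)$ are at most $e\Lambda$. The coefficients of $P$ and $\chi$ are therefore at most $(1+e\Lambda)^M$ in modulus. By Cauchy's estimates, they are $C^M$-Lipschitz in $\theta$ for $|\operatorname{Im}\theta|\le1/(2\rho)$.

The next lemma says that a controller does no better than static feedback at scales where it has no time constant of its own.

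**Lemma 7.** *There is $C_0=C_0(p,d,\rho,\beta)$ with the following property. Let $0\le\eta<\epsilon\le\frac12$ and $K=\epsilon^{-C_0M^2}$. Suppose that $A(0)$ has no eigenvalue with modulus in $(\eta,\epsilon)$. Suppose also that for every real $\theta$, all eigenvalues of $A(\theta)$ have real part at most $\eta$. Then, for real $\theta\ne0$,*

$$
J(\theta)\ge K^{-1}|\theta|^{-2p}\qquad\text{whenever }\sqrt\eta\le|\theta|\le K^{-1}.
$$

*Proof.* The proof is given in the Appendix. ∎

**Theorem 8.** *Fix a uniform controller of any finite order that is admissible for infinitely many $N$. There is $c>0$ such that, for all large $N$, $V\ge cN^{2p-d}$ if $d<2p$, and $V\ge c\log N$ if $d=2p$.*

*Proof.* The grids $\Theta_N$ become dense as $N\to\infty$. By continuity, no $A(\theta)$ with real $\theta$ has an eigenvalue with positive real part. Apply Lemma 7 with $\eta=0$, and with $\epsilon$ smaller than the modulus of every nonzero eigenvalue of $A(0)$. Then sum over $0<|\theta|\le K^{-1}$ in (10). ∎

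We now allow the controller to be redesigned for each $N$.

**Theorem 9.** *Let $d=2p$, and fix $\rho,\beta,V_0$. If an admissible uniform controller of order $m$ achieves $V\le V_0$ on $\mathbb Z_N^d$, then*

$$
m+\log^*m\ge\log^*N-C,
$$

*where $C$ depends only on $p,\rho,\beta,V_0$. For $p\in\{1,2\}$ and sufficiently large fixed $\beta,V_0$, the least order achieving $V\le V_0$ is $(1+o(1))\log^*N$.*

*Proof.* If $m$ is too small, the spectrum of $A(0)$ has a very wide gap, and Lemma 7 applies across it.

First we extend stability from the grid to all real $\theta$. Let $s$ be an eigenvalue of $A(\theta)$, and let $\theta'$ be a nearest point of $\frac{2\pi}N\mathbb Z^d$. By (P3), $|\chi(s,\theta')|\le C^M/N$. So $A(\theta')$ has an eigenvalue within $\eta_N=CN^{-1/M}$ of $s$, and admissibility gives $\operatorname{Re}s\le\eta_N$. We take $C\ge2\pi$, so that $\eta_N\ge2\pi/N$.

Let $a=C_1M^2$, where $C_1\ge4$ is a large constant. Define

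$$
\epsilon_0=\tfrac12,\qquad\epsilon_{j+1}=\exp(-\epsilon_j^{-a}).
$$

By (P1), $A(0)$ has at most $m$ nonzero eigenvalues. So for some $0\le j\le m$, no eigenvalue has modulus in $(\epsilon_{j+1},\epsilon_j)$.

Suppose $\eta_N\le\epsilon_{m+1}$. Then Lemma 7 applies with $\epsilon=\epsilon_j$ and $\eta=\epsilon_{j+1}$, and $\sqrt\eta\ge2\pi/N$. Since $d=2p$, each dyadic shell between $\sqrt\eta$ and $K^{-1}$ contributes at least $c/K$ to (10). Thus

$$
V\ge\frac cK\Big(\tfrac12\epsilon^{-a}-\log K-1\Big)\ge c\,\big(2^{C_1-C_0-1}-1\big).
$$

This exceeds $V_0$ when $C_1$ is large, a contradiction.

Hence $\eta_N>\epsilon_{m+1}$. Put $Y_j=\epsilon_j^{-2a}$. For large $C_1$ we obtain $N\le(C/\epsilon_{m+1})^M\le Y_{m+1}$. Since $\sqrt{Y_j}\ge2^a\ge3a$, we have

$$
Y_{j+1}=\exp\big(2a\sqrt{Y_j}\big)\le2^{Y_j}.
$$

It follows that $\log^*N\le m+1+\log^*(4^a)\le m+\log^*m+C$. The matching upper bound is Corollary 6. ∎

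### B. Static feedback with non-identical weights

Theorems 8 and 9 fail without spatial invariance, even at order zero.

Let $p=1$ and $N=2^q$ with $q\ge2$. Label the agents of $\mathbb Z_N^2$ by $(a,b)$, and write $b=\sum_{j=1}^qb_j2^{j-1}$ in binary. Put

$$
u_{a,b}=-(\mathcal Lx)_{a,b}+v_b\,(x_{a+1,b}-x_{a-1,b}),\qquad v_b=\frac15\sum_{j=1}^q2^{-j/2}(-1)^{b_j}.\tag{11}
$$

Since $|v_b|\le\frac12$, this is a nearest-neighbor consensus protocol with directed weights in $[\frac12,\frac32]$.

**Theorem 10.** *Under (11), $V$ is bounded independently of $N$.*

*Proof.* The weights create a shear flow at every scale, which damps long waves. We use the following bound [15, Thm. 1.3]. If $H+H^*\succeq0$, then

$$
\|e^{-tH}\|\le e^{\pi/2-t\Psi},\qquad\Psi=\inf_{\omega\in\mathbb R,\ |f|=1}|(H-\mathrm i\omega)f|.\tag{12}
$$

A Fourier transform in the first coordinate gives the systems $\dot f=-H_\theta f+\hat w$, where

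$$
H_\theta=\mathcal L_1+(2-2\cos\theta)I-\mathrm i\kappa\operatorname{diag}(v),\qquad\kappa=2\sin\theta,
$$

and $\mathcal L_1$ is the Laplacian of the ring. We claim that $\Psi(H_\theta)\ge c|\theta|^{3/2}$ for all nonzero grid frequencies $\theta\in(-\pi,\pi]$.

Let $|f|=1$ and $\delta=|(H_\theta-\mathrm i\omega)f|$. Taking the inner product with $f$ gives

$$
\sum_b|f_{b+1}-f_b|^2+2-2\cos\theta\le\delta,\qquad|\omega|\le|\kappa|/2+\delta.\tag{13}
$$

This proves the claim for $|\theta|>\frac14$. For $|\theta|\le\frac14$ we have $|\theta|\le|\kappa|\le\frac12$, and we may assume $\delta\le|\kappa|$. Then $|\kappa v_b+\omega|\le2|\kappa|$.

Choose $\ell=2^j$ with $|\kappa|^{-1/2}\le\ell<2|\kappa|^{-1/2}$. Since $|\theta|\ge2\pi/N$, we have $2\le\ell\le N$. Let $\varphi_b=\sin(2\pi(b+\frac12)/\ell)$. Take the imaginary part of the inner product of $(H_\theta-\mathrm i\omega)f$ with $(\varphi_bf_b)_b$. Summation by parts and (13) give

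$$
\Big|\sum_b(\kappa v_b+\omega)\varphi_b|f_b|^2\Big|\le\delta+2\pi\sqrt\delta/\ell.\tag{14}
$$

By (13), the sequence $|f_b|^2$ has total variation at most $2\sqrt\delta$. Replacing it by its averages over the dyadic blocks of length $\ell$ therefore changes the sum in (14) by at most $4\ell|\kappa|\sqrt\delta$.

Within a block, the shift by $\ell/2$ from the first half to the second reverses $\varphi$ and changes only the digit $b_j$. So on each block

$$
\sum\varphi_b=0,\qquad\sum v_b\varphi_b=\frac1{5\sqrt\ell}\sum|\varphi_b|\ge\frac{\sqrt\ell}{10}.
$$

Since $\sum_b|f_b|^2=1$, we conclude that

$$
\frac{|\kappa|}{10\sqrt\ell}\le\delta+\frac{2\pi\sqrt\delta}\ell+4\ell|\kappa|\sqrt\delta\le16\sqrt{\delta|\kappa|}.
$$

Hence $\delta\ge c|\kappa|/\ell\ge c|\theta|^{3/2}$, as claimed.

By the Lie product formula, the entries of $e^{-tH_\theta}$ are bounded in modulus by those of $e^{-t\mathcal L_1}$. With (12), this bounds the Frobenius norm:

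$$
\|e^{-tH_\theta}\|_F^2\le\|e^{-tH_\theta/2}\|^2\operatorname{tr}e^{-t\mathcal L_1}\le Ce^{-ct|\theta|^{3/2}}\big(1+N/\sqrt t\big).
$$

We integrate in $t$. We also add the disagreement modes of $H_0=\mathcal L_1$, whose variances sum to at most $CN^2$. This gives

$$
V\le C+\frac C{N^2}\sum_{\theta\ne0}\big(|\theta|^{-3/2}+N|\theta|^{-3/4}\big)\le C.\qquad∎
$$

## VII. Motivating applications revisited

### A. Vehicle platoons

Here $p=2$ and $d=1$. By Theorem 8, every fixed uniform controller that stays admissible has $V\ge cN^3$. By Corollary 3, the optimum over all controllers is of order $N^2$.

One state per vehicle attains this order, provided its time constant is tuned to the platoon length. In (6), take $q=1$, $c_1=1$ and $\gamma_1=1/N$:

$$
u=-\mathcal Lx-\mathcal L\dot x-\xi,\qquad\dot\xi=-\xi/N+\mathcal L\dot x.
$$

Then $g(2^{-l})\ge4^l/(2N)$ for $2^l\le N$, and (9) gives $V\le CN^2$. The gain and the control effort are bounded, and the vehicles do not communicate.

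### B. Planar robot formations

Here $p=1$ and $d=2$, and the formation can be made coherent. On the torus this is achieved by $\log^*N$ states per robot (Corollary 6), or by the static weights (11) when $N$ is a power of two. Corollary 5 covers grids with boundaries and irregular formations with superlinear growth. It requires only an upper bound on the number of robots, and it retains the rejection of constant disturbances proved in [1].

## VIII. Conclusions

The best coherence attainable by bounded-gain local relative feedback is determined by volume growth, through (1). The known lattice limits hold for all fixed uniform controllers of finite order. They can be overcome by a very slowly growing memory and, for single integrators in the plane, by static non-identical weights.

The lower bounds hold even with perfect sensors and links. The upper bounds assume them, except as noted in Remark 3. We have not determined the optimum under general sensor and communication noise. We also leave open whether the extra logarithm in Corollary 6 is necessary without communication.

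## Appendix

*Proof of Lemma 7.* We write $Q$ for a quantity of the form $\epsilon^{-CM}$, where $C$ depends only on $p,d,\rho,\beta$ and may increase from line to line. By taking $C_0$ large, we may assume that $|\theta|$ and $\eta\le|\theta|^2$ are smaller than each of the finitely many numbers $1/Q$ that occur.

*Step 1: the slow poles.* Let $A(0)$ have $k$ eigenvalues of modulus at most $\eta$, counted with multiplicity. By (P1), $k\ge p$. On the circle $|s|=\epsilon/2$ we have $|\chi(s,0)|\ge(\epsilon/4)^M$.

By (P3) and Rouché's theorem, for complex $\theta$ with $|\theta|\le1/Q$, the polynomial $\chi(\cdot,\theta)$ has exactly $k$ roots $s_1,\dots,s_k$ inside this circle and none on it. By the argument principle, the sums $\sigma_l(\theta)=\sum_{j\le k}s_j^l$, $l=1,2$, are analytic on this ball. They are bounded by $M$.

The function $\sigma_l(\theta)+\sigma_l(-\theta)-2\sigma_l(0)$ vanishes to second order at $0$. By the Schwarz lemma, its modulus is at most $Q|\theta|^2$.

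Now let $\theta$ be real and in the range stated in the lemma. Then $\sigma_l(-\theta)=\overline{\sigma_l(\theta)}$ by (P2), and $|\sigma_l(0)|\le M\eta\le M|\theta|^2$. Hence

$$
|\operatorname{Re}\sigma_l(\theta)|\le Q|\theta|^2,\qquad l=1,2.
$$

Every root has $\operatorname{Re}s_j\le\eta\le|\theta|^2$, so the case $l=1$ bounds each $|\operatorname{Re}s_j|$. The case $l=2$ then bounds $\sum_{j\le k}(\operatorname{Im}s_j)^2=\sum_{j\le k}(\operatorname{Re}s_j)^2-\operatorname{Re}\sigma_2$. We obtain

$$
|\operatorname{Re}s_j|\le Q|\theta|^2,\qquad|s_j|\le Q|\theta|,\qquad j\le k.\tag{15}
$$

The other roots have modulus between $\epsilon/2$ and $e\Lambda$.

*Step 2: a large value of $\Phi$.* Up to sign and an error $Q\eta$, the coefficient of $s^k$ in $\chi(s,0)$ is the product of the $M-k$ large eigenvalues of $A(0)$. That product has modulus at least $\epsilon^M$. By (P1), $P(s,0)=s^{-p}\chi(s,0)$. By (P3), the coefficient of $s^{k-p}$ in $P(s,\theta)$ therefore has modulus at least $\epsilon^M/2$.

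A polynomial of degree less than $M$ that is bounded by $1$ on $|y-2|\le1$ has all coefficients at most $3^M$ in modulus. This follows by expanding it around $y=2$. Apply this to $y\mapsto P(|\theta|y,\theta)$. We find a point $s_0$ with

$$
\operatorname{Re}s_0\ge|\theta|,\qquad|s_0|\le3|\theta|,\qquad|P(s_0,\theta)|\ge Q^{-1}|\theta|^{k-p}.
$$

Since $\operatorname{Re}s_0>\eta$, this point is not a root of $\chi(\cdot,\theta)$. By (15), $|\chi(s_0,\theta)|\le Q^M|\theta|^k$. Thus

$$
|\Phi(s_0,\theta)|\ge Q^{-M}|\theta|^{-p}.\tag{16}
$$

*Step 3: the $\mathcal H_2$ norm.* We may assume $J(\theta)<\infty$. The poles $\pi_1,\pi_2,\dots$ of $\Phi(\cdot,\theta)$, listed with multiplicity, then lie in the open left half-plane. They are among the roots of $\chi(\cdot,\theta)$. The classical Takenaka–Malmquist functions

$$
\frac{\sqrt{2|\operatorname{Re}\pi_j|}}{s-\pi_j}\prod_{l<j}\frac{s+\bar\pi_l}{s-\pi_l}
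$$

form an $\mathcal H_2$-orthonormal basis of the strictly proper rational functions with these poles. The products have modulus at most one in the right half-plane. Expanding $\Phi$ in this basis and using Cauchy–Schwarz gives

$$
|\Phi(s_0,\theta)|^2\le J(\theta)\sum_j\frac{2|\operatorname{Re}\pi_j|}{|s_0-\pi_j|^2}.
$$

For a slow pole, $|s_0-\pi_j|\ge|\theta|$, so its term is at most $Q$ by (15). For any other pole, $|s_0-\pi_j|\ge\epsilon/4$, so its term is also at most $Q$. There are at most $M$ terms. Together with (16), this gives $J(\theta)\ge\epsilon^{C_0M^2}|\theta|^{-2p}$ for large $C_0$. ∎
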